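\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\AN}{(\mathcal{AN})}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{center}
{\large\bf\textsc{Skyrmions stabilized by a massive $\omega$-meson:\\ existence and uniqueness}}\par\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill\\
{\bf Abstract.} {\footnotesize We prove that the Adkins--Nappi model, in which a map $\R^3\to S^3$ is coupled to a massive $\omega$-meson, has a real analytic static soliton of every degree, for every coupling constant and every pion mass. In degree one, the soliton is unique among hedgehogs with profile in $[0,\pi]$. For massless pions there is exactly one hedgehog soliton in each degree. The meson mass makes the profile equation nonlocal. Uniqueness follows by comparing the first and the last radius at which a profile takes a given value, and by using the log-convexity of the radial Yukawa kernel.}

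\noindent\hrulefill

\section{Introduction and main results}

\subsection{Motivation}

The system
\begin{equation*}
\left\{
\begin{array}{lll}
-\Delta u=|\nabla u|^2u+m^2(e_0-u_0u)+gN(u,\phi)&\mbox{in}&\R^3,\\
-\Delta\phi+\phi=gJ(u)&\mbox{in}&\R^3,
\end{array}\right.\tag{$\mathcal{AN}$}
\end{equation*}
governs the static fields in the model of the nucleon proposed by Adkins and Nappi \cite{AN} in 1984. The map $u=(u_0,u_1,u_2,u_3):\R^3\to S^3\subset\R^4$ is the pion field, with vacuum value $e_0=(1,0,0,0)$, and $\phi:\R^3\to\R$ is the time component of the $\omega$-meson field. The number $m\geq0$ is the ratio of the pion mass to the $\omega$-mass, and $g>0$ is the coupling constant. Finally,
$$J(u)=\det(u,\partial_1u,\partial_2u,\partial_3u),\qquad N(u,\phi)\cdot w=\sum\partial_i\phi\,\det(u,w,\partial_ju,\partial_lu),\quad w\in\R^4,$$
where the sum runs over the cyclic permutations $(i,j,l)$ of $(1,2,3)$. The degree $\frac1{2\pi^2}\int J(u)\dd x$ represents the baryon number. The model has no quartic Skyrme term, and only the repulsion carried by $\phi$ can keep a map of non-zero degree from collapsing.

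For Skyrme's original model, the spherically symmetric (``hedgehog'') solitons are well understood. Kapitanskii and Ladyzhenskaya \cite{KL} proved their existence, McLeod and Troy \cite{MT} their uniqueness, and Creek, Donninger, Schlag and Snelson \cite{CDSS} their linear stability in the symmetric class in degree one. For minimization without symmetry, see Esteban \cite{Esteban}.

The solitons of $\AN$, on the other hand, have been studied mainly by numerical methods; see Adkins and Nappi \cite{AN}, Sutcliffe \cite{Sutcliffe}, Gudnason and Speight \cite{GS}, and Harland, Leask and Speight \cite{HLS}. The closest rigorous result is due to Lawrie and Rodriguez \cite{LR}. They consider the version of the model in which {\it both} mesons are massless, and establish the existence, uniqueness and asymptotic stability of a hedgehog in each degree. In that version Gauss' law expresses $\phi'$ pointwise through the profile of $u$, so that the static problem is a single ordinary differential equation.

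This reduction is lost when the $\omega$-meson has a mass, as it does in \cite{AN} and in the numerical studies quoted above. We know of no proof that $\AN$ has a non-constant solution of finite energy, for any value of the parameters. In this paper we settle the existence problem for all parameters and all degrees, and we prove uniqueness in two cases:

\begin{itemize}
\item[A.] {\it Solitons of arbitrary degree.} Every degree contains a real analytic hedgehog soliton; see Theorem \ref{thm-A}.
\item[B.] {\it The soliton of degree one.} For every pion mass, there is exactly one hedgehog soliton of degree one with profile in $[0,\pi]$. It is monotone and radially stable; see Theorem \ref{thm-B}.
\item[C.] {\it Massless pions.} If $m=0$, then each degree contains exactly one hedgehog soliton, with no restriction on the profile; see Theorem \ref{thm-C}.
\end{itemize}

We eliminate $\phi$ in the manner of Benci and Fortunato \cite{BF}; for the present model, this formulation appears in \cite{GS}. The uniqueness proofs use the convexity of the energy as a function of the {\it inverse} of a monotone profile. This is a form of McCann's displacement convexity \cite{McCann}, and similar ideas were applied to one-dimensional fronts by Alberti and Bellettini \cite{AB} and by Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM}. Our profiles are not known in advance to be monotone. The main new tool, Proposition \ref{prop-comp}, removes this difficulty by allowing discontinuous branches of the inverse.

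\subsection{Statement of main results}

By a {\it soliton} we mean a smooth solution $(u,\phi)$ of $\AN$ such that $u(x)\to e_0$ as $|x|\to\infty$ and
$$E(u,\phi)=\int_{\R^3}\Big(\frac12|\nabla u|^2+m^2(1-u_0)+\frac12|\nabla\phi|^2+\frac12\phi^2\Big)\dd x<\infty.$$
Let $SO(3)$ act on $\R^3$ and on the last three coordinates of $\R^4$. A smooth equivariant map with limit $e_0$ is called a {\it hedgehog}. It can be written as
\begin{equation}\label{hedgehog}
u_h(x)=(-1)^k\Big(\cos h(r),\ \sin h(r)\,\frac xr\Big),\qquad r=|x|,\quad h(0)=0,\quad h(\infty)=k\pi,
\end{equation}
where $k\in\Z$ is its degree and $h$ is its {\it profile}. If $\nabla u_h\in L^2$, then the second equation of $\AN$ has a unique solution $\phi_h\in H^1(\R^3)$, and we put
$$\E(h)=\frac1{4\pi}E(u_h,\phi_h).$$
A hedgehog soliton is {\it radially stable} if there is $\delta>0$ such that
$$\frac{{\rm d}^2}{{\rm d}t^2}\E(h+t\eta)\Big|_{t=0}\geq\delta\int_0^\infty\big(r^2\eta'^2+(1+m^2r^2)\eta^2\big)\dd r\quad\mbox{for all }\eta\in C_0^\infty(0,\infty).$$

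\noindent{\bf A. Solitons of arbitrary degree.}

\begin{theorem}\label{thm-A}
Let $g>0$, $m\geq0$ and $k\in\Z$. Then $\AN$ has a real analytic hedgehog soliton of degree $k$. Its profile takes values between $0$ and $k\pi$, and minimizes $\E$ among the profiles of all finite-energy hedgehogs of degree $k$.
\end{theorem}

\noindent{\bf B. The soliton of degree one.} This is the solution which models the nucleon.

\begin{theorem}\label{thm-B}
Let $g>0$ and $m\geq0$. Then $\AN$ has exactly one hedgehog soliton of degree one whose profile satisfies $0\leq h\leq\pi$. It is radially stable, and $h'>0$ on $(0,\infty)$.
\end{theorem}

\begin{remark}\rm
There is no smallness condition on the parameters. In particular, the theorem applies to the physical ratio $m=0.176$ with any of the couplings used in \cite{AN,Sutcliffe,GS}. We shall see that every minimizing profile of degree one takes values in $[0,\pi]$, so the least-energy hedgehog of degree one is unique as well.
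\end{remark}

\noindent{\bf C. Massless pions.} In this case we obtain a complete classification.

\begin{theorem}\label{thm-C}
Let $g>0$, $m=0$ and $k\in\Z$. Then $\AN$ has exactly one hedgehog soliton of degree $k$. For $k=0$ it is the vacuum $(e_0,0)$. For $k\neq0$ it is radially stable, and $kh'>0$ on $(0,\infty)$.
\end{theorem}

\begin{remark}\rm
(a) Theorem \ref{thm-C} extends the classification of static solutions in \cite{LR} to a massive $\omega$-meson.

(b) Our solitons solve the full system $\AN$, but minimality, uniqueness and stability are asserted only within the class of hedgehogs. We do not decide whether the soliton of degree one minimizes the energy among all maps of degree one. For $m>0$ we leave open uniqueness when $|k|\geq2$, and whether the condition $0\leq h\leq\pi$ can be dropped from Theorem \ref{thm-B}.
\end{remark}

\section{Preliminaries}

\subsection{The radial Yukawa kernel}

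For $r>0$ let
$$a(r)=\frac{\sinh r}r,\qquad b(r)=\frac{e^{-r}}r,\qquad\kappa(r)=-b'(r)=\frac{(1+r)e^{-r}}{r^2}.$$
Then $a(0^+)=1$, $a'>0$, and the Wronskian identity reads
\begin{equation}\label{wronskian}
a'b+a\kappa=r^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{logconvex}
(\log a)''=\frac1{r^2}-\frac1{\sinh^2r}>0,\qquad(\log b)''=\frac1{r^2}.
\end{equation}
Hence $a'',b''>0$, and the function $G(r,s)=a(r)b(s)$ is {\it strictly convex} on $(0,\infty)^2$.

Put $j(r,s)=a'(\min\{r,s\})\,\kappa(\max\{r,s\})>0$. For a measurable function $P$ on $(0,\infty)$ we define
$$D(P)=\int_0^\infty\kappa P^2\dd r+\frac12\int_0^\infty\!\!\int_0^\infty j(r,s)\big(P(r)-P(s)\big)^2\dd r\dd s\in[0,\infty],$$
and, if $P$ is bounded,
$$LP(r)=\kappa(r)P(r)+\int_0^\infty j(r,s)\big(P(r)-P(s)\big)\dd s.$$
By (\ref{wronskian}) we have $\int_0^\infty j(r,s)\dd s=r^{-2}-\kappa(r)\leq\frac12$. Therefore
\begin{equation}\label{Lbound}
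\big|LP(r)-r^{-2}P(r)\big|\leq\tfrac12\sup|P|.
\end{equation}
The following properties are immediate from the definitions. First, $L1=\kappa$, and
\begin{equation}\label{touch}
P_1\leq P_2\ \mbox{ and }\ P_1(r)=P_2(r)\quad\Longrightarrow\quad LP_1(r)\geq LP_2(r).
\end{equation}
Next, for the indicator function $\chi_t$ of $(t,\infty)$,
\begin{equation}\label{Lstep}
L\chi_t(r)=\kappa(r)a(t)\ \mbox{ if }t<r,\qquad L\chi_t(r)=-a'(r)b(t)\ \mbox{ if }t>r.
\end{equation}
Finally, if $P$ and $\psi$ are bounded, $D(P)<\infty$, and $\psi$ has compact support in $(0,\infty)$, then
\begin{equation}\label{Dexpand}
D(P+\psi)=D(P)+2\int_0^\infty\psi\,LP\dd r+D(\psi).
\end{equation}

\begin{lemma}\label{lem-yukawa}
Let $Q\in C^1[0,\infty)$ satisfy $Q(0)=0$, $Q'(r)=O(r^2)$ as $r\to0$, $Q'\in L^1(0,\infty)$ and $Q'/r\in L^2(0,\infty)$. Put
$$\alpha(r)=\int_0^raQ'\dd s,\qquad\beta(r)=\int_r^\infty bQ'\dd s.$$
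Then the unique solution $\phi\in H^1(\R^3)$ of $-\Delta\phi+\phi=gQ'/r^2$ is $\phi=g(b\alpha+a\beta)$, and
\begin{equation}\label{yukawa}
\phi'=-gLQ,\qquad\|\phi\|_{H^1}^2=4\pi g^2D(Q),\qquad D(Q)=2\iint_{r<s}G(r,s)Q'(r)Q'(s)\dd r\dd s.
\end{equation}
\end{lemma}

{\it Proof.} The source term belongs to $L^2(\R^3)$, so $\phi$ is its convolution with $e^{-|x|}/(4\pi|x|)$. The mean of $e^{-|x-y|}/|x-y|$ over the sphere $|y|=s$ equals $a(\min\{r,s\})\,b(\max\{r,s\})$. This gives the formula for $\phi$. Since $Q=\int_0^\infty Q'(t)\chi_t\dd t$, relation (\ref{Lstep}) gives $LQ=\kappa\alpha-a'\beta=-\phi'/g$.

For $t<t'$, the bilinear form associated with $D$ takes on $(\chi_t,\chi_{t'})$ the value
$$b(t')+(a(t)-1)b(t')=G(t,t'),$$
and its integrands are non-negative. The last identity in (\ref{yukawa}) now follows from Fubini's theorem. The middle one is obtained by testing the equation with $\phi$.\hfill$\square$

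\subsection{Variational framework}

Fix $k\in\Z$ and let
$$V(y)=1-(-1)^k\cos y,\qquad\Theta(y)=\int_0^y\sin^2t\dd t.$$
For a profile $h$ we always write $Q=\Theta(h)$.\\

\noindent{\sc Step 1.} {\it If $u_h$ is a hedgehog with $\nabla u_h\in L^2$, then
\begin{equation}\label{energy}
\E(h)=\int_0^\infty\Big(\frac12r^2h'^2+\sin^2h+m^2r^2V(h)\Big)\dd r+\frac{g^2}2D(Q),
\end{equation}
and $(u_h,\phi_h)$ solves $\AN$ if and only if}
\begin{equation}\label{profile}
(r^2h')'=\sin2h+m^2r^2V'(h)+g^2\sin^2h\;LQ\quad\mbox{in }(0,\infty).
\end{equation}

Indeed, $|\nabla u_h|^2=h'^2+2r^{-2}\sin^2h$ and $J(u_h)=Q'/r^2$. Since $rh'\in L^2(0,\infty)$, Lemma \ref{lem-yukawa} applies and gives (\ref{energy}). With $u=u_h$ and $\tau=(-1)^k(-\sin h,\cos h\;x/r)$, a direct computation yields, for radial $\phi$,
$$\Delta u+|\nabla u|^2u=\frac{(r^2h')'-\sin2h}{r^2}\,\tau,\qquad e_0-u_0u=-V'(h)\tau,\qquad N(u,\phi)=\frac{\phi'\sin^2h}{r^2}\,\tau.$$
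Together with $\phi_h'=-gLQ$, this proves the claim.\\

From now on, (\ref{energy}) serves as the definition of $\E$ on the larger set
$$X_k=\{h\in H^1_{\rm loc}(0,\infty):\ h(\infty)=k\pi,\ \E(h)<\infty\}.$$
No condition is imposed at the origin. The next step shows that the meson energy supplies it, so that the degree cannot be lost by concentration.\\

\noindent{\sc Step 2.} {\it Every $h\in X_k$ satisfies $h(0^+)=0$. Every minimizer of $\E$ on $X_k$ is a $C^2$ solution of {\rm(\ref{profile})}.}

{\it Proof of Step 2.} Since $D(Q)<\infty$, we have $Q/r\in L^2(0,1)$. Let $\Psi(y)=\int_0^y|\Theta(t)|\dd t$, which is a homeomorphism of $\R$. Then
$$\int_0^1|\Psi(h)'|\dd r\leq\|Q/r\|_{L^2(0,1)}\|rh'\|_{L^2(0,1)}<\infty.$$
Thus $h(0^+)$ exists, and it vanishes because $Q/r\in L^2(0,1)$. In particular $Q$ is bounded and $LQ$ is continuous on $(0,\infty)$. By (\ref{Dexpand}), equation (\ref{profile}) is the Euler--Lagrange equation for variations in $C_0^\infty(0,\infty)$, and its right-hand side is continuous.\hfill$\square$\\

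\noindent{\sc Step 3.} {\it If $h\in X_k$ solves {\rm(\ref{profile})}, then $(u_h,\phi_h)$ is a real analytic soliton.}

{\it Proof of Step 3.} Write (\ref{profile}) as $(r^2h')'=c(r)h$. Since $Q$ has the sign of $h$, estimate (\ref{Lbound}) gives
$$c(r)\geq2-C(|h(r)|+r^2)\quad\mbox{for small }r.$$
Hence $w=r^{3/4}$ satisfies $(r^2w')'\leq cw$ near $0$. As $c>0$ there and $h(0^+)=0$, the maximum principle gives $|h|\leq Cr^{3/4}$. Now $c\geq2-Cr^{3/4}$, so $w=r-r^{3/2}$ is also a supersolution near $0$, and $|h|\leq Cr$. The right-hand side of (\ref{profile}) is therefore $O(r)$, whence $r^2h'=c_0+O(r^2)$. Since $h$ is bounded, $c_0=0$.

Thus $h'$ and $h/r$ are bounded near $0$, and Lemma \ref{lem-yukawa} applies to $Q$. Both $u_h$ and $\phi_h$ are locally Lipschitz on $\R^3$. By the computation in Step 1 they solve $\AN$ on $\R^3\setminus\{0\}$, and a cut-off argument shows that they solve it weakly on $\R^3$. The system expresses $\Delta u$ and $\Delta\phi$ as polynomials in $u,\phi,\nabla u,\nabla\phi$. Hence $L^p$ and Schauder estimates give smoothness, and Morrey's theorem on smooth solutions of analytic elliptic systems \cite{Morrey} gives analyticity. Finally, $E(u_h,\phi_h)=4\pi\E(h)<\infty$.\hfill$\square$\\

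By {\sc Steps 1--3}, the hedgehog solitons of degree $k$ correspond exactly to the solutions of (\ref{profile}) in $X_k$, and their profiles are analytic on $[0,\infty)$. The map $h\mapsto-h$ preserves $\E$ and (\ref{profile}), and exchanges the degrees $k$ and $-k$.

\begin{lemma}\label{lem-profile}
Let $h\in X_k$ be a non-constant solution of {\rm(\ref{profile})}, and let $f=k\pi-h$.
\begin{itemize}
\item[{\rm(i)}] If $r_0>0$ and $h(r_0)\in\pi\Z$, then $h'(r_0)\neq0$.
\item[{\rm(ii)}] The function $h$ has finitely many critical points.
\item[{\rm(iii)}] As $r\to\infty$, we have $f=O(1/r)$ and $r^2h'^2=o(|f|)$.
\end{itemize}
\end{lemma}

{\it Proof.} (i) If $LQ$ is regarded as a given coefficient, then (\ref{profile}) is an ordinary differential equation, and the constants in $\pi\Z$ solve it. The claim follows from uniqueness for the Cauchy problem.

(ii) By (\ref{Lbound}), for large $r$ we have $(r^2f')'=\tilde c(r)f$ with $\tilde c\geq1+\frac12m^2r^2$. So $r^2ff'$ is eventually non-decreasing. If it were non-negative at some large $r$, then $f^2$ would be non-decreasing from there on. Since $f(\infty)=0$, analyticity would force $f\equiv0$. Hence $ff'<0$ for large $r$. On a bounded interval, the claim follows from analyticity.

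(iii) Comparison with $1/r$ gives $f=O(1/r)$. If $m>0$, comparison with $r^{-3}$ gives $f=O(r^{-3})$. In either case $(r^2h')'\to0$, by (\ref{profile}). The function $v=rh'$ satisfies
\begin{equation}\label{v-identity}
\tfrac12(v^2)'=h'\big((r^2h')'-v\big).
\end{equation}
The right-hand side is integrable at infinity, because $v\in L^2$. So $v^2$ has a limit, which must be $0$. Integrating (\ref{v-identity}) over $(r,\infty)$, where $f$ is monotone, we obtain $v^2=o(|f|)$.\hfill$\square$

\section{Proof of the main results}

\subsection{Solitons of arbitrary degree}\ \\

{\it Proof of Theorem \ref{thm-A}.} For $k=0$ we take $h=0$, so we may assume that $k\geq1$. The set $X_k$ contains $k\pi\min\{r,1\}$. Let $\gamma(y)=\min\{|y|,k\pi\}$. This function is $1$-Lipschitz, and
$$\sin^2\gamma(y)\leq\sin^2y,\qquad V(\gamma(y))\leq V(y),\qquad\Theta(\gamma(y))=\min\{|\Theta(y)|,\Theta(k\pi)\}.$$
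By the definition of $D$, it follows that $\E(\gamma\circ h)\leq\E(h)$ for all $h\in X_k$.

We may therefore choose a minimizing sequence with $0\leq h_n\leq k\pi$. Since $rh_n'$ is bounded in $L^2(0,\infty)$, a subsequence converges to some $h$, locally uniformly and weakly in $H^1_{\rm loc}(0,\infty)$. By the Cauchy--Schwarz inequality, $|h_n(r)-k\pi|\leq Cr^{-1/2}$, so $h(\infty)=k\pi$. All the integrands in (\ref{energy}) and in $D$ are non-negative. Weak lower semicontinuity and Fatou's lemma thus give $\E(h)\leq\inf_{X_k}\E$. Hence $h\in X_k$ is a minimizer with $0\leq h\leq k\pi$, and {\sc Steps 2} and {\sc 3} complete the proof.\hfill$\square$

\begin{remark}\rm
Let $k\geq1$ and let $h$ be any minimizer. Then $\gamma\circ h$ is also a minimizer, so $0<\gamma\circ h<k\pi$ on $(0,\infty)$ by Lemma \ref{lem-profile} (i). Therefore $0<h<k\pi$ on $(0,\infty)$.
\end{remark}

\subsection{The soliton of degree one}

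In this subsection the value $y$ of the profile is the independent variable. Suppose that $h$ solves (\ref{profile}) and that $R=R(y)$ is a local inverse of $h$ with $R'>0$. Let $v=R/R'$, which is the value of $rh'$ at $r=R(y)$. By (\ref{v-identity}), equation (\ref{profile}) becomes
\begin{equation}\label{level}
vv'+v=\sin2y+m^2R^2V'(y)+g^2\sin^2y\;LQ(R(y)),
\end{equation}
where primes on $R$ and $v$ now denote derivatives in $y$.

Let ${\rm d}\mu=\sin^2y\dd y$, and let $I=(y_-,y_+)$ be a bounded interval. With a strictly increasing, possibly discontinuous function $R:I\to(0,\infty)$ we associate
$$Q_R(r)=\mu(\{y\in I:R(y)<r\}),\qquad\Lambda_R(y)=LQ_R(R(y)).$$
Since $Q_R=\int_I\chi_{R(z)}\dd\mu(z)$, relation (\ref{Lstep}) gives
\begin{equation}\label{Lambda}
\Lambda_R(y)=\kappa(R(y))\int_{y_-}^ya(R)\dd\mu-a'(R(y))\int_y^{y_+}b(R)\dd\mu.
\end{equation}

\begin{proposition}\label{prop-comp}
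Let $R_1,R_2:I\to(0,\infty)$ be strictly increasing, and smooth with positive derivatives outside a finite set $S$. Put
$$v_i=R_i/R_i',\qquad\xi=R_2-R_1,\qquad Z=\tfrac12\xi\,(v_2^2-v_1^2).$$
Assume that:
\begin{itemize}
\item[{\rm(a)}] $\xi\,(v_2v_2'+v_2-v_1v_1'-v_1)\leq g^2\sin^2y\;\xi\,(\Lambda_{R_2}-\Lambda_{R_1})$ on $I\setminus S$;
\item[{\rm(b)}] $Z$ has finite one-sided limits, $Z(y^+)\leq Z(y^-)$ for every $y\in S$, and
$$\lim_{y\to y_-}Z(y)\leq0\leq\lim_{y\to y_+}Z(y);$$
\item[{\rm(c)}] $\int_I|\xi|R_i^{-2}\dd\mu<\infty$ for $i=1,2$.
\end{itemize}
Then $R_1=R_2$ on $I\setminus S$.
\end{proposition}

{\it Proof.} Since $\xi=v_2R_2'-v_1R_1'$, the left-hand side of (a) equals
$$Z'+(v_2-v_1)\Big(\xi-\frac12\xi'(v_1+v_2)\Big)=Z'+\frac12(v_2-v_1)^2(R_1'+R_2')\geq Z'.$$
By (\ref{wronskian}) and the monotonicity of $a$, $b$ and $R$, the absolute values of the two terms in (\ref{Lambda}) add up to at most $\mu(I)R(y)^{-2}$. Thus (c) makes all the integrals below absolutely convergent. We integrate (a) over each component of $I\setminus S$ and add the results. By (b), we obtain
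$$\int_I\xi\,(\Lambda_{R_2}-\Lambda_{R_1})\dd\mu\geq0.$$
On the other hand, by (\ref{Lambda}) and Fubini's theorem, this integral equals
$$-\iint_{y<z}\big[\nabla G(R_2(y),R_2(z))-\nabla G(R_1(y),R_1(z))\big]\cdot\big(\xi(y),\xi(z)\big)\dd\mu(y)\dd\mu(z).$$
Since $G$ is strictly convex, $\xi=0$ almost everywhere, and hence everywhere on $I\setminus S$.\hfill$\square$\\

We shall apply the proposition to first and last crossing radii.

\begin{lemma}\label{lem-jump}
Let $h_1,h_2\in C^\infty[0,\infty)$ have finitely many critical points and take every value in $I$. Suppose that $h_1(0)\leq y_-$ and $\lim_{r\to\infty}h_2(r)\geq y_+$. Define
$$R_1(y)=\min\{r:h_1(r)=y\},\qquad R_2(y)=\max\{r:h_2(r)=y\},\qquad y\in I.$$
Then $R_1,R_2$ are strictly increasing, and smooth with positive derivatives outside the finite set $S$ of critical values of $h_1$ and $h_2$ in $I$. If $R_1\leq R_2$, then $Z(y^+)\leq Z(y^-)$ for every $y\in S$.
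\end{lemma}

{\it Proof.} The first assertion follows from the intermediate value theorem and the inverse function theorem. Since $v_i=R_i\,h_i'(R_i)$, the function $v_i$ has one-sided limits, and these agree wherever $R_i$ is continuous. If $R_1$ jumps at $y$, then $R_1(y^-)$ is a local maximum point of $h_1$, so $v_1(y^-)=0$. If $R_2$ jumps at $y$, then $R_2(y^+)$ is a local minimum point of $h_2$, so $v_2(y^+)=0$. Recalling that $\xi\geq0$, we distinguish three cases.
\begin{itemize}
\item If only $R_1$ jumps, then $2Z(y^+)\leq\xi(y^+)v_2^2\leq\xi(y^-)v_2^2=2Z(y^-)$.
\item If only $R_2$ jumps, then $2Z(y^+)=-\xi(y^+)v_1^2\leq-\xi(y^-)v_1^2\leq2Z(y^-)$.
\item If both jump, then $Z(y^+)\leq0\leq Z(y^-)$.\hfill$\square$
\end{itemize}

\medskip
Theorem \ref{thm-B} is the case $k=1$ of the following statement.

\begin{proposition}\label{prop-unique}
Let $k\geq1$, and assume that $k=1$ or $m=0$. Then {\rm(\ref{profile})} has exactly one solution $h\in X_k$ with $0\leq h\leq k\pi$. It satisfies $h'>0$ on $(0,\infty)$, and the corresponding soliton is radially stable.
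\end{proposition}

{\it Proof.} Existence is given by Theorem \ref{thm-A}. Let $I=(0,k\pi)$. The assumption on $k$ and $m$ ensures that
\begin{equation}\label{sign}
m^2V'\leq0\quad\mbox{on }I.
\end{equation}
Let $h\in X_k$ be any solution with $0\leq h\leq k\pi$. By Lemma \ref{lem-profile} (i), $0<h<k\pi$ on $(0,\infty)$.

{\sc Claim 1.} {\it The function $h$ is strictly increasing.} Apply Lemma \ref{lem-jump} with $h_1=h_2=h$; then $R_1\leq R_2$. By Lemma \ref{lem-profile} (ii), $h$ is monotone near $0$ and near $\infty$, so values close to $0$ or $k\pi$ are taken only once. Thus $\xi$ has compact support in $I$, and conditions (b) and (c) hold. Furthermore,
$$Q_{R_2}(r)=\Theta\Big(\inf_{[r,\infty)}h\Big)\leq Q(r)\leq\Theta\Big(\max_{[0,r]}h\Big)=Q_{R_1}(r).$$
The first inequality is an equality at $r=R_2(y)$, and the second at $r=R_1(y)$. By (\ref{touch}),
$$LQ(R_2(y))\leq\Lambda_{R_2}(y),\qquad LQ(R_1(y))\geq\Lambda_{R_1}(y).$$
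We subtract equation (\ref{level}) for $R_1$ from the one for $R_2$, multiply by $\xi\geq0$, and use (\ref{sign}). This gives (a). By Proposition \ref{prop-comp}, all but finitely many values are taken exactly once, which proves the claim.

{\sc Claim 2.} {\it We have $h'>0$ on $(0,\infty)$.} Suppose that $h'(r_0)=0$ for some $r_0>0$. Then $r_0$ is a minimum point of $h'$, so $h''(r_0)=0\leq h'''(r_0)$. Moreover, $\sin h(r_0)\neq0$ by Lemma \ref{lem-profile} (i). We differentiate (\ref{profile}) at $r_0$, using $LQ=-b'\alpha-a'\beta$ and $Q'(r_0)=0$:
$$r_0^2h'''=2m^2r_0V'(h)-g^2\sin^2h\;(b''\alpha+a''\beta).$$
By {\sc Claim 1}, $\alpha,\beta>0$. So the right-hand side is negative, by (\ref{logconvex}) and (\ref{sign}), a contradiction.

{\sc Claim 3.} {\it The solution is unique.} Let $h_1,h_2$ be two such solutions and let $R_i=h_i^{-1}$. By {\sc Claim 2} we may take $S=\emptyset$, and $Q_{R_i}=\Theta(h_i)$. Since $\xi\,(R_2^2-R_1^2)\geq0$ whatever the sign of $\xi$, condition (a) follows from (\ref{level}) and (\ref{sign}).

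Near $y=0$ we have $R_i\geq cy$ with $c>0$, and $R_i,v_i\to0$. Near $y=k\pi$, Lemma \ref{lem-profile} (iii) gives
$$R_i=O\big((k\pi-y)^{-1}\big),\qquad v_i^2=o(k\pi-y).$$
Hence $Z$ tends to $0$ at both ends of $I$, and $|\xi|R_i^{-2}\sin^2y$ is bounded. Conditions (b) and (c) follow, and Proposition \ref{prop-comp} yields $h_1=h_2$.

{\sc Claim 4.} {\it The soliton is radially stable.} Let $\eta\in C_0^\infty(0,\infty)$. By (\ref{Dexpand}), the second variation of $\E$ at $h$ is
$$\mathcal H(\eta)=\int_0^\infty(r^2\eta'^2+U\eta^2)\dd r+g^2D(\eta\sin^2h),\qquad U=2\cos2h+m^2r^2V''(h)+g^2\sin2h\;LQ.$$
Since $Q=O(r^3)$ near $0$, the function $LQ$ is bounded, by (\ref{Lbound}). Hence $U\geq\frac12(1+m^2r^2)$ outside a compact interval $K\subset(0,\infty)$, and
\begin{equation}\label{garding}
\mathcal H(\eta)\geq\frac12\int_0^\infty\big(r^2\eta'^2+(1+m^2r^2)\eta^2\big)\dd r-C\int_K\eta^2\dd r.
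\end{equation}

Now let $\zeta=-\eta/h'$. For small $|t|$, the map $T=T_t(r)=r+t\zeta(r)$ is a diffeomorphism of $(0,\infty)$. The curve $h_t=h\circ T_t^{-1}$ has velocity $\eta$ at $t=0$, and $h_t=h$ outside a fixed compact set. As $h$ is a critical point, $\mathcal H(\eta)=\frac{{\rm d}^2}{{\rm d}t^2}\E(h_t)|_{t=0}$. A change of variables, together with (\ref{yukawa}) and Fubini's theorem, gives
\begin{align*}
\E(h_t)={}&\int_0^\infty\Big(\frac{T^2h'^2}{2T'}+T'\sin^2h-\frac{m^2}3T^3V'(h)h'\Big)\dd r\\
&+g^2\iint_{r<s}a(T(r))\,b(T(s))\,Q'(r)Q'(s)\dd r\dd s.
\end{align*}
The first integrand is convex in $t$, because $(p,q)\mapsto p^2/q$ is convex for $q>0$ and (\ref{sign}) holds. By (\ref{logconvex}), the second derivative of $a(T(r))\,b(T(s))$ at $t=0$ is at least $a(r)b(s)\zeta(s)^2/s^2$. Therefore
$$\mathcal H(\eta)\geq g^2\int_0^\infty\frac{b\,\alpha\,\sin^2h}{s^2h'}\,\eta^2\dd s.$$
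The weight in this integral is continuous on $K$ and vanishes there at only finitely many points. Since $H^1(K)$ embeds into $L^\infty(K)$, for every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\int_K\eta^2\dd r\leq\varepsilon\int_K(r^2\eta'^2+\eta^2)\dd r+C_\varepsilon\mathcal H(\eta).$$
Inserting this into (\ref{garding}) with $\varepsilon$ small, we obtain the claim.\hfill$\square$

\subsection{Massless pions}

To remove the restriction on the range of the profile, we compare the ascending part of an overshoot with the mirror image of its descending part.

\begin{lemma}\label{lem-range}
Let $m=0$ and $k\in\Z$. Every solution $h\in X_k$ of {\rm(\ref{profile})} satisfies $h\leq\max\{0,k\pi\}$.
\end{lemma}

{\it Proof.} Otherwise $h$ attains a maximum $M>\max\{0,k\pi\}$ at some $r_0>0$. By Lemma \ref{lem-profile} (i), $n\pi<M<(n+1)\pi$ for an integer $n\geq\max\{0,k\}$. At $r_0$ we have $(r^2h')'\leq0$ and $LQ\geq\kappa Q>0$. So (\ref{profile}) gives $\sin2M<0$, that is, $M>n\pi+\frac\pi2$. Let
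$$I=(y_-,y_+)=\big((2n+1)\pi-M,\ M\big),\qquad h_1=h,\qquad h_2=(2n+1)\pi-h.$$
Then $h_1(0)<y_-$, $h_1(r_0)=y_+$, $h_2(r_0)=y_-$ and $h_2(\infty)\geq(n+1)\pi>y_+$. Thus Lemma \ref{lem-jump} applies, and
\begin{equation}\label{separate}
R_1<r_0<R_2\quad\mbox{on }I.
\end{equation}
Both functions take values in a compact subset of $(0,\infty)$, so (c) holds. As $y\to y_-$, the radius $R_2(y)$ tends to a maximum point of $h$, and so $v_2\to0$. Likewise $v_1\to0$ as $y\to y_+$. Together with Lemma \ref{lem-jump}, this gives (b).

It remains to check (a). Since $m=0$, equation (\ref{profile}) gives, on $I\setminus S$,
\begin{equation}\label{two-branches}
v_1v_1'+v_1=\sin2y+g^2\sin^2y\;LQ(R_1),\qquad v_2v_2'+v_2=\sin2y-g^2\sin^2y\;LQ(R_2).
\end{equation}
The measure $\mu$ is invariant under $y\mapsto(2n+1)\pi-y$. Consequently,
\begin{align*}
\Theta(y_-)+Q_{R_1}(r)&=\Theta\Big(\max\Big\{y_-,\ \max_{[0,r]}h\Big\}\Big)\geq Q(r),\\
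\Theta(y_+)-Q_{R_2}(r)&=\Theta\Big(\max\Big\{y_-,\ \sup_{[r,\infty)}h\Big\}\Big)\geq Q(r),
\end{align*}
with equality at $r=R_1(y)$ and $r=R_2(y)$, respectively. Since $\Theta(y_\pm)>0$ and $L1=\kappa>0$, property (\ref{touch}) yields
$$LQ(R_1(y))\geq\Lambda_{R_1}(y),\qquad-LQ(R_2(y))\leq\Lambda_{R_2}(y).$$
Subtracting the equations (\ref{two-branches}) and multiplying by $\xi>0$, we obtain (a). Proposition \ref{prop-comp} now contradicts (\ref{separate}).\hfill$\square$\\

{\it Proof of Theorem \ref{thm-C}.} By symmetry we may assume that $k\geq0$. Let $h$ be the profile of a hedgehog soliton of degree $k$. Applying Lemma \ref{lem-range} to $h$ and to $-h$, we find that $0\leq h\leq k\pi$. If $k=0$, then $h=0$ and $\phi_h=0$. If $k\geq1$, the conclusion follows from Proposition \ref{prop-unique}.\hfill$\square$

\end{document}
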